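# Complete flocking and a sharp fractal boundary of collective order under time-varying delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Müller-Bender and Valani indicate that a periodically modulated delay makes chaotic active particles flock intermittently, with an order parameter that is fractal in the delay parameters. We prove both effects for their alignment rule at infinite turning rate, with steric repulsion replaced by weak propulsion noise. For any Lipschitz response, enough neighbors and high speed, every Arnold tongue of the delay carries piecewise constant disordered headings to *complete* polar order. For the Bernoulli response, conservative delays leave rapidly fluctuating headings disordered, so the order parameter tends to the indicator function of the tongues. For rapidly rotating initial headings the boundary is exactly $\lambda[f]+\lambda[R]=0$, and only finitely many tongues per period survive. Arbitrarily weak bounded heading noise makes the flock collapse and recover infinitely often.

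> A group of chaotic individuals can agree on a direction if its members keep meeting new neighbors. To meet them, they must hold a course long enough to travel. Yet every encounter changes their course, so mixing can obstruct itself. We show that a suitably modulated response time clears these disturbances faster than they arise. The group then aligns completely. For other modulations the particles can turn on the spot and remain disordered. The two outcomes alternate on all scales as the mean response time is varied.

## I. INTRODUCTION

Self-propelled particles that average the directions of their neighbors can move as one flock [1]. If they carry chaotic internal states, alignment becomes a synchronization problem on a changing network, and mobility is known to help [2,3]. Such networks have been analyzed by fast-switching averages [4], products of coupling matrices [5], and mean-square criteria [6]. In these theories the network evolves independently of the internal states.

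Periodic delays introduce a second structure. They are *conservative* or *dissipative* according to whether the Lyapunov exponent $\lambda[R]$ of the retarded argument is zero or negative [7]. A feedback loop with nonlinearity $f$ develops the flat plateaus of *laminar chaos* when $\lambda[f]+\lambda[R]<0$ [8], and the other dissipative delays give generalized laminar chaos [9]. Laminar chaos has also been studied in coupled delay systems [10,11].

Müller-Bender and Valani [12] joined these subjects. Their simulations show enhanced order in the Arnold tongues of the delay and intermittent flocking under laminar chaos. They attribute this to persistent motion that reshuffles neighbors, and support the explanation with a numerical master stability function and a time-averaged Laplacian. To our knowledge, no proof of either effect is available. The obstacle is a feedback: each change of neighbors roughens the headings, and rough headings can stall the motion.

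This leads us to ask: *For which delays does the population become ordered, and how complete is that order?*

In this work, we control this feedback for all times. We obtain exponential ordering from disordered initial states, exact limiting values of the order parameter, and a proof of intermittency. The model, the fractal picture and the mobility mechanism are due to Ref. [12]. Our version differs in three respects: the turning rate is infinite, there is no repulsion, and there is weak noise. We do not prove ordering for the noise-free model.

## II. MODEL

We place $N\ge3$ particles on the torus $\mathbb C/(\mathbb Z+\mathrm i\mathbb Z)$. Their positions $z_i$ and real headings $\theta_i$ obey

$$\dot z_i=v\,[1+\chi_i(t)]\,e^{\mathrm i\theta_i(t)},\tag{1}$$

$$T^{-1}\dot\theta(t)+\theta(t)=W(R(t))\,f(\theta(R(t)))+\eta\zeta_n,\qquad t\in I_n.\tag{2}$$

The response $f$ acts componentwise and has Lipschitz constant $m\ge1$. The access map is $R(t)=t-\tau(t)$, with

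$$\tau(t)=\tau_0+\frac{A}{2\pi}\sin 2\pi t,\qquad 0\le A<1,\quad \tau_0>\frac A{2\pi}.$$

The delay intervals are $I_n=(t_{n-1},t_n]$, where $t_n=R^{-n}(0)$.

Two particles are neighbors if their distance is below $d<1/2$. In the stochastic matrix $W(t)$, a particle with $k>0$ neighbors gives weight $\sigma/k$ to each and $1-\sigma$ to itself, where $0<\sigma\le1$. An isolated particle gives weight 1 to itself. For $\chi=0$ and $\eta=0$, these are the equations of Ref. [12] without repulsion.

The propulsion noise $\chi_i$ has amplitude parameter $\beta$ and correlation time $h$. On each interval $[lh,(l+1)h]$, the real and imaginary parts of $\chi_i/\beta$ are standard Brownian bridges, all independent. Thus $E|\chi_i|^2\le\beta^2h/2$, and we always assume $\beta^2h\le1$. The components of the heading noise $\zeta_n$ are independent and uniform on $[-1,1]$, and $0\le\eta\le1$.

As in the theory of laminar chaos [8], we work with the limit $T\to\infty$,

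$$\theta(t)=W(R(t))\,f(\theta(R(t)))+\eta\zeta_n,\qquad t\in I_n.\tag{3}$$

Equations (1) and (3) are solved uniquely by the method of steps. Appendix C justifies the limit on bounded time intervals. Our observables are the order parameter $\varphi=|N^{-1}\sum_ie^{\mathrm i\theta_i}|$ and the synchronization error $\Delta\theta=N^{-1/2}\|P\theta\|$, where $P$ subtracts the mean.

On $I_0$ the positions are constant, independent and uniform. The heading history is independent of the positions and noises, and has $\Delta\theta\le B$ for a fixed $B$. Its roughness is limited by a number $\omega\ge0$:

- The mean number of jumps in any interval is at most $\omega$ times its length.
- Between jumps, the history has a Lipschitz constant of mean at most $\omega$.

A *step history* is constant between its jumps. The constant histories of Ref. [12] are step histories with $\omega=0$.

Two further examples have the form $\theta_i(t)=\psi(t)+b_i$, with the $b_i$ uniform on $[0,2\pi]$ and independent of each other and of $\psi$. In the *Poisson history*, $\psi$ takes a new independent uniform value in $[0,2\pi]$ at rate $\omega$. In the *ramp history*, $\psi(t)=\omega\xi t$ with $\xi$ standard normal.

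The delay is characterized by

$$\mu_n=\min_t\,(R^n)'(t),\qquad \lambda[R]=\lim_{n\to\infty}n^{-1}\ln\mu_n.$$

This is the least Lyapunov exponent among the invariant measures of the circle map $R$. It is negative exactly when $R$ has a hyperbolic attracting periodic orbit, and it is then the exponent of the most attracting one. Otherwise it is zero [13]. For $0<A<1$, the values of $\tau_0$ with $\lambda[R]<0$ form the Arnold tongues. Their complement is nowhere dense and has positive measure [7,14].

The network is characterized by $\gamma^2=E\sum_jW_{1j}^2$, evaluated for independent uniform positions. For $\sigma=1$ and $\bar k=N\pi d^2$,

$$\gamma^2\le \bar k^{-1}+3\bar k^{-2}.\tag{4}$$

Indeed, the sum is at most $(k+1)^{-1}+3[(k+1)(k+2)]^{-1}$, and $k$ is binomial with parameters $N-1$ and $\pi d^2$.

## III. RESULTS

We first determine how order depends on the delay parameters.

**Theorem 1 (order).** *Let $m\gamma<1$ and $\lambda[R]<0$. Assume either a step history or $\ln m+\lambda[R]<0$. There are positive constants $\beta_0,c,C$ and $p\le1$, depending only on $N,d,\sigma,m,B$ and the delay, such that for*

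$$\beta\ge\beta_0,\qquad h\le\beta^{-2},\qquad v\ge1/h\tag{5}$$

*and all $t\ge0$,*

$$E[1-\varphi(t)]\le C(1+\omega)e^{-ct}+C\eta^p.\tag{6}$$

*In particular, for $\eta=0$ the long-time average of $\varphi$ equals 1 almost surely.*

The initial state need not be close to order. Decreasing $h$ makes the propulsion noise arbitrarily weak, at the price of a higher speed.

The response $f(\theta)=\theta+1.8\pi\sin\theta$ of Ref. [12] has $m<6.66$, so for $\sigma=1$ Eq. (4) gives $m\gamma<1$ when $\bar k\ge48$. Their main delay, $A=0.9$ and $\tau_0=1$, has $\lambda[R]=\ln0.1$ and satisfies $\ln m+\lambda[R]<0$. Their value $\bar k\approx18$ suffices for $m\le3.9$.

For the converse we use the *Bernoulli response* $f(\theta)=m\theta$ with an integer $m\ge2$, for which $\lambda[f]=\ln m$. Set

$$\varepsilon_N=\frac{1+4\bar k\lceil\log_mN\rceil^2}{N}.$$

**Theorem 2 (disorder).** *Take the Bernoulli response and fix $v,h,\beta,\eta$. The noise-free case $\beta=\eta=0$ is allowed.*

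*(a) If $\lambda[R]=0$, then for the Poisson history and every $K>0$,*

$$\limsup_{\omega\to\infty}\ \sup_{K\ln\omega\le t\le2K\ln\omega}E\varphi(t)^2\le\varepsilon_N.$$

*(b) If $\lambda[f]+\lambda[R]>0$, then for the ramp history and a constant $C$ independent of $\omega$,*

$$\limsup_{t\to\infty}E\varphi(t)^2\le\varepsilon_N+C\omega^{-1/6}.$$

The two theorems give the following phase diagram. Take $\eta=0$, $\sigma=1$, and $\bar k$ with $m^2(\bar k^{-1}+3\bar k^{-2})<1$. For each dissipative delay and each $N$, impose Eq. (5) and take $K>1/c$. Letting $\omega\to\infty$ and then $N\to\infty$ at fixed $\bar k$, the mean order $E\varphi$ has these limits:

| Delay | Poisson history, $t=K\ln\omega$ | Ramp history, $t\to\infty$ first |
|---|---|---|
| $\lambda[R]<-\lambda[f]$ | 1 | 1 |
| $-\lambda[f]<\lambda[R]<0$ | 1 | 0 |
| $\lambda[R]=0$ | 0 | 0 |

The Poisson column is the indicator function of the Arnold tongues. This is an exact form of the fractal dependence seen in Ref. [12]. The middle row shows in addition that order and disorder coexist in the range of generalized laminar chaos.

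Only finitely many tongues per unit interval of $\tau_0$ reach the first row. To see this, we use Denjoy's distortion argument [13]. Take the arc between adjacent points of the attracting orbit, of period $q$. The function $\ln(R^q)'$ equals $q\lambda[R]$ at both ends and vanishes in between, by the mean value theorem. The $q$ images of the arc tile the circle, so $2q|\lambda[R]|$ is at most the total variation of $\ln R'$. The first row therefore requires

$$q\,\lambda[f]<\ln\frac{1+A}{1-A}.$$

For $A=0.9$ and $m=2$, this leaves only $q\le4$.

Heading noise turns complete flocking into intermittent flocking. In the tongues, let $c_j=R^{-j}(c_0)$ be the successive times on the periodic orbit with exponent $\lambda[R]$.

**Theorem 3 (intermittency).** *Assume the hypotheses of Theorem 1, the Bernoulli response, $\sigma=1$, $d\le1/3$, and an even $N\ge4m+2$. After increasing $\beta_0$, there are positive constants $\alpha,c',C'$ with the following property. For all small $\eta>0$ and all large $t$ within a fixed distance of some $c_j$,*

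$$c'\eta^\alpha\le\Pr[\varphi(t)\le1/2]\le C'\eta^p.$$

*Almost surely, $\varphi(c_j)\le1/2$ for infinitely many $j$, and $\varphi(c_j)\ge1-\eta^{p/2}$ for infinitely many $j$.*

The collapses are macroscopic although the noise is bounded and arbitrarily weak, as in attractor bubbling [15]. Related noise-induced switching in the Vicsek model without delay is studied in Ref. [16]. The proof is in Appendix B.

We now prove Theorem 1 by a drift argument [17] that couples the synchronization error to the roughness of the headings. Throughout this proof, constants are independent of $\beta,h,v,\eta,\omega$, and $\beta_0\ge1$.

*Laminar windows.* Fix $r\in(e^{\lambda[R]},1)$, with $mr<1$ unless the history is a step history. Choose a positive periodic sequence $g_j$ with $R'(c_j)g_j=e^{\lambda[R]}g_{j-1}$. On $J_j=[c_j-g_j,c_j+g_j]$ use the coordinate $x=(t-c_j)/g_j$.

After scaling all $g_j$ down by a common factor, the $J_j$ are disjoint and shorter than $\min\tau$. Moreover, $R$ maps $J_{j+1}$ into $J_j$, fixes $x=0$, and has slope at most $r$ in these coordinates. Let $a_j$ be the left end of $J_j$, labeled so that $a_{-1}\le0<a_0$, and put

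$$U_j=R(J_{j+1}),\qquad V_j=[a_j,R(a_{j+1})).$$

Thus $V_j$ is the part of $J_j$ that precedes $U_j$. Its length is bounded below, and it exceeds $h$ for large $\beta_0$.

Let $\mathcal F_j$ be generated by the initial data, all $\zeta_n$, and $\chi$ up to time $a_j$. It determines $\theta(t)$ whenever $R(t)\le a_j$.

*Roughness.* A *switching time* is a discontinuity of $W(t)$. Call the jumps of the history *marks*, and call $t>0$ a mark if $R(t)$ is a mark or a switching time. The headings can jump only at marks and at the $t_n$. Let $\Omega_j$ be their largest Lipschitz constant in $x$ between such points in $J_j$. Define the $\mathcal F_j$-measurable roughness

$$X_j=\frac1v\Big(\Omega_j+\sum_{\text{marks in }J_j}|x|^{-1/2}\Big).$$

Appendix A proves that $EX_0\le C(1+\omega)$, together with the following lemma.

**Lemma 1.** *There is $c_1>0$ such that, with $s_j=c_1\beta/(1+X_j)$, the following hold for $j\ge0$.*

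*(i) Let $u\in[a_j,a_{j+1})\setminus V_j$ and $R(u)<a_j$. Given $\mathcal F_j$ and $\chi$ outside $V_j$, the $z_i(u)$, lifted to the plane, are independent circular Gaussians with variance at least $s_j^2$ per coordinate.*

*(ii) Given $\mathcal F_j$, the mean number of switching times in an interval $S\subset U_j$ is at most $Cv|S|(1+1/s_j)$.*

Since $W$ is stochastic, Eq. (3) gives $\Omega_{j+1}\le mr\,\Omega_j$. The map $R^{-1}$ increases $|x|$ by a factor of at least $1/r$. Hence

$$X_{j+1}\le\varrho_0(X_j+H_j),\qquad H_j=\frac1v\sum_{\text{switching times in }U_j}|x|^{-1/2}.\tag{7}$$

Here $\varrho_0=\sqrt r$ for step histories, which have $\Omega_j=0$, and $\varrho_0=\max(\sqrt r,mr)$ otherwise. In both cases $\varrho_0<1$. Because $|x|^{-1/2}$ is integrable, Lemma 1(ii) gives

$$E[H_j|\mathcal F_j]\le C+C(1+X_j)/\beta.\tag{8}$$

For large $\beta_0$, and with $\varrho_1=(1+\varrho_0)/2$, it follows that

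$$E[X_{j+1}|\mathcal F_j]\le\varrho_1X_j+C_1.\tag{9}$$

The delay thus removes roughness faster than switching creates it, however large the synchronization error is.

*Contraction by a mixed network.* For independent uniform positions, $E[W^\top PW]$ commutes with permutations and annihilates the constant vector $\mathbf 1$. It is therefore a multiple of $P$. Since $\|W^\top\mathbf1\|^2\ge N$ and $\gamma\le1$, its trace is at most $N\gamma^2-1\le(N-1)\gamma^2$. Consequently

$$E\|PWw\|^2\le\gamma^2\|Pw\|^2\qquad\text{for all }w\in\mathbb R^N.\tag{10}$$

Also $\|Pf(\theta)\|\le m\|P\theta\|$, because $\|P\theta\|^2=(2N)^{-1}\sum_{i,k}(\theta_i-\theta_k)^2$.

Choose $0<\epsilon\le1/2$ with $\gamma_1^2:=(1+\epsilon)m^2\gamma^2<1$. A wide Gaussian is nearly uniform on the torus. So there is $s_*$ such that, if $s_j\ge s_*$, the joint density in Lemma 1(i) lies between $1-\epsilon$ and $1+\epsilon$ on the torus. This is the case when

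$$X_j\le X_*:=c_1\beta/s_*-1.$$

*Joint drift.* Fix a time $t\ge a_0$ and consider its orbit under $R$ and $R^{-1}$. The interval $[R(a_{j+1}),a_{j+1})$ contains exactly one orbit point. The orbit visits $\bigcup_jV_j$ at most once, since $R$ maps $J_j$ into $U_{j-1}$. Each block $[a_j,a_{j+1})$ therefore contains one orbit point, except for at most one block that contains two.

Let $u_j$ be the first orbit point in block $j$, and put $\Delta_j=\Delta\theta(u_j)$. Then $R(u_j)<a_j$, so $\Delta_j$ is $\mathcal F_j$-measurable. In a nonexceptional block, $u_{j+1}=R^{-1}(u_j)$ and Lemma 1(i) applies to $u_j$. Equations (3) and (10) give

$$\Delta_{j+1}\le G_j\Delta_j+\eta,\qquad 0\le G_j\le\Gamma:=m\sqrt N,$$

with $E[G_j^2|\mathcal F_j]\le\gamma_1^2$ when $X_j\le X_*$.

Choose $p\in(0,1]$ with $\varrho_2:=\Gamma^p\varrho_1<1$. Then choose $M$ with $\varrho_3:=\gamma_1^p+\Gamma^pC_1/M<1$, and fix $\varrho\in(\max(\varrho_2,\varrho_3),1)$. For $\Phi_j=\Delta_j^p(1+X_j/M)$, Eq. (9) yields

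$$E[\Phi_{j+1}|\mathcal F_j]\le\Delta_j^p\Big(E[G_j^p|\mathcal F_j]+\frac{\Gamma^pC_1}{M}+\frac{\varrho_2X_j}{M}\Big)+C\eta^p(1+X_j).$$

If $X_j\le X_*$, Jensen's inequality bounds the large parenthesis by $\varrho_3+\varrho_2X_j/M$. If $X_j>X_*$, it is at most $\Gamma^p(1+C_1/M)+\varrho_2X_j/M$. Once $\beta_0$, and hence $X_*$, is large, both bounds are at most $\varrho(1+X_j/M)$. Therefore

$$E[\Phi_{j+1}|\mathcal F_j]\le\varrho\,\Phi_j+C\eta^p(1+X_j).\tag{11}$$

In the exceptional block, $\Delta_{j+1}\le\Gamma^2\Delta_j+(\Gamma+1)\eta$, so Eq. (11) holds with a constant in place of $\varrho$.

Now $\Delta_0$ is bounded and $EX_0\le C(1+\omega)$. Iterating Eqs. (9) and (11) gives

$$E\Delta_j^p\le E\Phi_j\le C(1+\omega)e^{-cj}+C\eta^p.$$

The time $t$ equals $u_j$ or $R^{-1}(u_j)$ for its own block $j$, and $t\le C(j+1)$. The same bound therefore holds for $E\Delta\theta(t)^p$, with $t$ in place of $j$ and new constants. Finally,

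$$1-\varphi\le\min(1,\Delta\theta^2/2)\le\Delta\theta^p,$$

which proves Eq. (6); for $t<a_0$ it is trivial. For $\eta=0$ we get $E\int_0^\infty(1-\varphi)\,dt<\infty$, which gives the last assertion. ∎

To prove Theorem 2, we compare the system with a *frozen* one, in which $W(t)$ is replaced by $W_0=W(0)$. Its headings on $I_n$ are

$$\theta(t)=m^n\psi(R^n(t))\,\mathbf1+m^nW_0^nb+\eta\sum_{l=1}^n(mW_0)^{n-l}\zeta_l.\tag{12}$$

Put $\nu_l=\omega\mu_l$ for the Poisson history and $\nu_l=\omega m^l\mu_l$ for the ramp history. Appendix A proves the following.

**Lemma 2.** *The true and frozen solutions agree up to time $t_n$, except with probability at most $C(\sum_{l=1}^n\nu_l^{-1/3})^{1/2}$. The constant does not depend on $n$ or $\omega$.*

In case (a), $\mu_l\ge e^{-o(l)}$ and $n=O(\ln\omega)$, so the sum is at most $\omega^{-1/3+o(1)}$. In case (b), $m^l\mu_l$ grows exponentially, so the infinite sum is at most $C\omega^{-1/3}$. The frozen order parameter does not depend on $\psi$. It remains to show that it satisfies $\limsup_{t\to\infty}E\varphi^2\le\varepsilon_N$.

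We use a variant of the argument that relates eigenvalues to graph distances [18]. Let $\pi_i=\max(k_i,1)$, where $k_i$ counts the neighbors of particle $i$. Acting on row vectors, $W_0$ is self-adjoint for the norm $\|y\|_\pi^2=\sum_iy_i^2/\pi_i$.

Put $l=\lceil\log_mN\rceil$. Take particles $i,k$ at distance at least $2ld$, and let $y=e_i-e_k$. Their graph distance exceeds $2l$, so the probability vectors $e_iW_0^l$ and $e_kW_0^l$ have disjoint supports. By the Cauchy–Schwarz inequality,

$$2=\|yW_0^l\|_1\le N\|yW_0^l\|_\pi.$$

If $y$ involved only eigenvalues of modulus at most $1/m$, the right side would be at most $\sqrt2Nm^{-l}<2$. Hence it involves a larger one, and $\|m^nyW_0^n\|\to\infty$.

The vector $b$ has a density and is independent of $W_0$ and the $\zeta_l$. Equation (12) and the Riemann–Lebesgue lemma therefore give $E[e^{\mathrm i(\theta_i-\theta_k)}|z(0)]\to0$ for every such pair. Now

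$$\varphi^2=N^{-2}\sum_{i,k}e^{\mathrm i(\theta_i-\theta_k)},$$

and the diagonal and closer pairs contribute at most $1/N+4\pi d^2l^2=\varepsilon_N$ in expectation. ∎

## IV. CONCLUSIONS

For the delayed alignment rule of Ref. [12] at infinite turning rate, the effect of the delay on flocking can be all or nothing. With weak propulsion noise, every Arnold tongue supports complete order. For the Bernoulli response, the tongues give the exact phase diagram for Poisson histories, while the laminar-chaos criterion gives it for ramp histories. This distinction can be tested by keeping the delay fixed and changing only the initial preparation.

The results have limits. Reshuffling is seeded here by propulsion noise, so the noise-free feedback proposed in Ref. [12] remains unproved, as does the case with repulsion. Our disorder theorem needs the Bernoulli response and rapidly varying histories. The threshold $\beta_0$ depends on $N$ and on the delay, and the exponents $p$ and $\alpha$ are not sharp. The boundary $\lambda[f]+\lambda[R]=0$ for ramp histories is untreated, and at finite $T$ we control only bounded time intervals.

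## APPENDIX A: PARTICLE MOBILITY

*Proof of Lemma 1(i).* On $[a_j,u]$ the headings are determined by $\mathcal F_j$. Hence

$$z_i(u)=z_i(a_j)+v\int_{a_j}^u(1+\chi_i)e^{\mathrm i\theta_i}\,dt$$

is affine in the remaining noise. Conditionally, the $z_i(u)$ are therefore independent circular Gaussians.

Cut $V_j$ at the marks, at the point $t_n$ it may contain, and at the multiples of $h$. With at most $\Omega_j$ further cuts, every $\theta_i$ varies by at most 1 on each piece. The number of marks plus $\Omega_j$ is at most $vX_j$, and $1\le1/h\le v$. So there are $Q\le Cv(1+X_j)$ pieces.

Conditioning also on $\chi$ at the cuts can only reduce the variance, and leaves independent Brownian bridges on the pieces. A standard bridge of length $w$ has a nonnegative covariance kernel with double integral $w^3/12$. Its piece therefore contributes at least $v^2\beta^2w^3\cos(1)/12$ to the variance per coordinate. Since $\sum w^3\ge|V_j|^3/Q^2$, the claim follows.

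*Proof of Lemma 1(ii).* Let $[u,u+w]\subset U_j$, so that part (i) applies to $u$. If $W$ is not constant on this interval, the distance of some pair $i,k$ at time $u$ differs from $d$ by at most

$$\rho=v\int_u^{u+w}\big(|1+\chi_i|+|1+\chi_k|\big)\,dt.$$

This quantity depends only on $\chi$ outside $V_j$. It is independent of $\mathcal F_j$ because $u\ge a_j+h$, and $E\rho\le4vw$.

Under the conditioning of part (i), the two coordinates of $z_i(u)-z_k(u)$ on the torus are independent, with densities at most $1+1/s_j$. Split the square $[-1/2,1/2]^2$ along its diagonals. Where the first coordinate dominates, each horizontal line meets the annulus $\big||z|-d\big|\le\rho$ in length at most $4\sqrt2\rho$. The same holds for vertical lines in the other part. The annulus thus has probability at most $12\rho(1+1/s_j)$, and

$$\Pr[W\text{ is not constant on }[u,u+w]\mid\mathcal F_j]\le Cvw(1+1/s_j).$$

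Partition $S$ into intervals of length $w$. For small $w$, any finite set of interior switching times gives equally many closed intervals on which $W$ is not constant. Fatou's lemma now proves (ii), since a fixed endpoint is almost surely not a switching time.

*Initial roughness.* The marks in $J_0$ come from jumps of the history and from switching times in $I_1$. The jumps, together with $\Omega_0$, contribute at most $C\omega$ to $EX_0$.

For $u\in I_1$, the displacement $z(u)-z(0)$ depends on $z(0)$ only through the initial graph. There are finitely many graphs and $z(0)$ is uniform. Given the history and the noises, $z(u)$ therefore has density at most $2^{N^2}$. The annulus argument bounds the switching rate by $Cv$, so $EX_0\le C(1+\omega)$.

*Proof of Lemma 2.* Let $Y(t)$ be the displacement of one particle in the frozen system from $t_{l-1}$ to $t\in I_l$. By Eq. (12), its heading on $I_l$ is $m^l\psi(R^l(t))$ plus a constant. Since $\chi$ is independent of $\psi$ and $E|1+\chi_i|^2\le2$,

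$$E|Y(t)|^2\le2v^2\iint_{I_l^2}\Big|E\,e^{\mathrm im^l[\psi(R^l(s))-\psi(R^l(s'))]}\Big|\,ds\,ds'.$$

For the Poisson history, the integrand is the probability of no intervening jump, which is at most $e^{-\nu_l|s-s'|}$. For the ramp history it is at most $e^{-\nu_l^2(s-s')^2/2}$. In both cases $E|Y(t)|^2\le C/\nu_l$.

Divide $I_l$ into $Q$ equal parts. Since $E\sup_{I_l}|1+\chi_i|\le C$,

$$E\sup_{I_l}|Y|\le C\sqrt{Q/\nu_l}+C/Q.$$

Choosing $Q=\lceil\nu_l^{1/3}\rceil$ bounds this by $C\nu_l^{-1/3}$; for $\nu_l<1$ that bound is trivial. The largest displacement $Z$ of any frozen particle up to $t_n$ thus satisfies $EZ\le C\sum_{l\le n}\nu_l^{-1/3}$.

Suppose all initial pair distances differ from $d$ by more than $2Z$. Then the frozen solution never changes its neighbors, so it is the true solution. For any $\delta>0$, this condition fails with probability at most $C\delta+2EZ/\delta$. Taking $\delta=\sqrt{EZ}$ finishes the proof. ∎

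## APPENDIX B: LOSS AND RECOVERY OF ORDER

We prove Theorem 3. The upper bound follows from Eq. (6) and Markov's inequality. For the lower bound take $t\in J_j$. Its earlier orbit points $u_k$ lie in $J_k$, and none of their blocks is exceptional.

Call a configuration *split* if the first $N/2$ particles lie in the open disc of radius $d/2$ about $0$, and the others in the corresponding disc about $(1+\mathrm i)/2$. The network then consists of two separate complete graphs. For uniform positions this has probability $p_0=(\pi d^2/4)^N$.

Suppose $X_k\le X_*$. Given $\mathcal F_k$, the configuration at $u_k$ is split with probability at least $p_0/2$. By Eqs. (7) and (8) and Markov's inequality, $X_{k+1}>X_*$ has conditional probability at most $C/X_*$. For large $\beta_0$, therefore,

$$\Pr[\text{split at }u_k\text{ and }X_{k+1}\le X_*\mid\mathcal F_k]\ge p_0/4.\tag{13}$$

Let $D$ be the difference of the two group means, and $\delta$ the largest deviation of a heading from its group mean. Since $N/2-1\ge2m$, a split step gives

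$$D'=mD+\eta(\bar\zeta^{(1)}-\bar\zeta^{(2)}),\qquad \delta'\le\delta/2+2\eta,\tag{14}$$

where the bars denote group means of the noise.

Let $l$ be the least integer with $\eta m^{l-1}\ge2N$. For large $\beta_0$, small $\eta$ and large $j$, Eqs. (9) and (11) show that $X_{j-l}\le X_*$ and $\Delta_{j-l}\le1$ with probability at least $1/2$. These events and $\theta(u_{j-l})$ are independent of the heading noise in the next $l$ steps.

Iterate Eq. (14) $l$ times from $u_{j-l}$. One particle's noise in the first step adds to the final $D$ a uniform variable on an interval of length $4\eta m^{l-1}/N>2\pi$. The final $D$ therefore lies within $1/2$ of $\pi$, modulo $2\pi$, with conditional probability at least $1/(4\pi)$.

This event is $\mathcal F_{j-l}$-measurable, because $\mathcal F_{j-l}$ contains all heading noise. By Eq. (13), the $l$ steps are actually split with conditional probability at least $(p_0/4)^l$. In that case $\delta\le2^{1-l}\sqrt N+4\eta\le1/4$ for small $\eta$, and

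$$\varphi(t)\le|\cos(D/2)|+\delta\le1/2.$$

The total probability is at least $(p_0/4)^l/(8\pi)\ge c'\eta^\alpha$, with $\alpha=\ln(4/p_0)/\ln m$.

For recurrence, let $\mathcal H_k$ be generated by the initial data, $\chi$ up to $a_k$, and the heading noise used up to $c_k$. The same estimates hold conditionally on $\mathcal H_k$, with only the transient terms changed. Hence, for every $k$,

$$\Pr[\varphi(c_j)\le1/2\text{ infinitely often}\mid\mathcal H_k]\ge c'\eta^\alpha.$$

Letting $k\to\infty$, Lévy's zero–one law shows that this event is almost sure. Likewise, $\varphi(c_j)\ge1-\eta^{p/2}$ has conditional probability at least $1-C\eta^{p/2}-o(1)$ as $j\to\infty$. The same argument makes it recur almost surely. ∎

## APPENDIX C: ROBUSTNESS AT FINITE TURNING RATE

Let $\beta>0$, and use the same initial data and noises for all $T$. We show that, almost surely, the solution of Eqs. (1) and (2) converges to that of Eqs. (1) and (3) on bounded time intervals. Positions converge uniformly and headings converge in $L^1$.

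Fix $u>0$. In the limit system, condition on the initial data, the heading noise, and $\chi$ up to $\max(0,R(u))$. The positions $z_i(u)$ are then independent nondegenerate Gaussians, because the bridge covariance is strictly positive definite on $L^2$. By Fubini's theorem, almost surely no pair is at distance exactly $d$ for almost every $u$.

Suppose convergence holds up to $t_n$. Then the matrices $W$ converge almost everywhere on $I_n$. The right side of Eq. (2) is bounded uniformly in $T$ and converges in $L^1(I_{n+1})$. The kernel $Te^{-Tt}$ is an approximate identity, so the headings converge in $L^1(I_{n+1})$. Equation (1) then gives uniform convergence of the positions, which closes the induction.

In particular, the mean of $\varphi$ or $\varphi^2$ over any fixed observation window converges as $T\to\infty$. The bounds of Theorems 1 and 2 therefore apply to such windows at large finite $T$, up to an error that vanishes in this limit.
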